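\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\title{The optimal spectral bound for minimal spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\dF}{\delta_{\rm FMSF}}

\begin{document}

\begin{abstract}
We show that the free minimal spanning forest of a vertex-transitive graph with spectral radius $\lambda$ has expected degree at least $1/\lambda$. This improves Thom's bound $\frac1{4\lambda}-\frac14$ and is optimal up to an additive error of order $e^{-1/\lambda}$. For every $\lambda\le 1/2$ we find the best possible bound exactly: it is $2+\int_1^{1/\lambda}\theta(t)^2\,dt$, where $\theta(t)$ is the survival probability of a Poisson branching process with mean $t$.

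The second part contains the extremal Cayley graphs. There we also show that the exact formula cannot be extended to all spectral radii: it fails for $0.84\le\lambda<1$.
\end{abstract}

\maketitle

\section{Minimal spanning forests and the spectral radius}

Throughout, $G=(V,E)$ is an infinite, connected, vertex-transitive graph of finite degree $d$, with a base vertex $o$. Multiple edges and loops are permitted. Let $P(x,y)$ be the number of oriented edges from $x$ to $y$, divided by $d$. The matrix $P$ is symmetric and stochastic, and its norm $\lambda$ on $\ell^2(V)$ is the spectral radius of $G$. Inequalities between matrices are meant entrywise.

Give the edges independent labels with a common continuous distribution. An edge \emph{survives} if there is no simple cycle on which it has the largest label. The surviving edges form the free minimal spanning forest, for which our reference is Lyons--Peres--Schramm \cite{LPS}. We write $\dF(G)$ for the expected number of surviving edges at $o$. Thom \cite[Theorem 1]{Thom} proved that
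\begin{equation}\label{thom}
\dF(G)\ge \frac1{4\lambda}-\frac14 .
\end{equation}

Let $\theta=\theta(t)$ be the largest solution of $\theta=1-e^{-t\theta}$. This is the survival probability of a branching process with Poisson offspring of mean $t$. For $t\ge1$ we put
$$F(t):=2+\int_1^t\theta(u)^2\,du .$$
In terms of $s=t\theta$ we have $t=s/(1-e^{-s})$ and $\theta^2\,dt=(1-(1+s)e^{-s})\,ds$. Hence $F(t)=s+(2+s)e^{-s}$. In particular $F(t)-t\to0$ as $t\to\infty$, and we obtain
\begin{equation}\label{F}
F(t)=2(1-\theta)+t\theta(2-\theta)=t+\int_t^\infty\bigl(1-\theta(u)^2\bigr)\,du .
\end{equation}
The last expression is $t+(2+o(1))e^{-t}$ as $t\to\infty$.

\begin{thm}\label{main}
Every infinite connected vertex-transitive graph $G$ of finite degree and spectral radius $\lambda$ satisfies
$$\dF(G)\ge\frac1\lambda .$$
If $\lambda\le 1/2$, then moreover
$$\dF(G)> F(1/\lambda)=2+\int_1^{1/\lambda}\theta(t)^2\,dt .$$
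\end{thm}

The second inequality is best possible for each $\lambda\le1/2$ by Theorem \ref{sharp}, and some restriction on $\lambda$ is necessary by Theorem \ref{fail}. The graph is not assumed to be unimodular.

Cycles have two opposite effects. They remove edges with small labels from the forest, but they also delay the moment at which percolation ceases to be bounded on $\ell^2(V)$. We measure both effects by one quantity $\sigma$ and find that the second outweighs the first.

Deleting loops does not change the forest, and it replaces $\lambda$ by $(\lambda-a)/(1-a)\le\lambda$, where $a=P(o,o)$. Our lower bounds decrease in $\lambda$, so in this section we assume that there are no loops.

We take the labels to be exponential with mean $d$, and let $\omega_t$ be the set of edges with label at most $t$. Its components are called clusters. Distinct vertices $x,y$ are adjacent in $\omega_t$ with probability $1-e^{-tP(x,y)}$, independently for different pairs. Put
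$$T_t(x,y):=\PP(x\leftrightarrow y\text{ in }\omega_t),\qquad g(t):=\sum_y P(o,y)\,T_t(o,y).$$
An edge $e$ from $o$ to $y$ with label $t$ survives if and only if $o\not\leftrightarrow y$ in $\omega_t\setminus\{e\}$. Its label has density $\frac1d\PP(e\notin\omega_t)$. Thus the expected number of surviving edges at $o$ with label in an interval $J$ is $\int_J(1-g(t))\,dt$, and
\begin{equation}\label{int}
\dF(G)=\int_0^\infty(1-g(t))\,dt .
\end{equation}
This standard formula is also valid in the presence of loops.

Define $\varphi(0):=0$ and, for $w>0$,
$$\varphi(w):=\min\Bigl\{\frac{w}{1-e^{-w}}-1,\ w(1-e^{-w})\Bigr\}.$$
The function $\frac1{1-e^{-w}}-\frac1w$ tends to $\frac12$ at $0$ and has derivative $w^{-2}-(2\sinh\frac w2)^{-2}>0$. Hence $\varphi(w)/w$ is increasing, so that $\varphi$ is increasing and superadditive. Checking the two terms of the minimum separately, we also get
\begin{equation}\label{phi}
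\varphi(w)\ge w-1+e^{-w}\quad(w\ge0),\qquad \varphi(w)\ge w^2/2\quad(0\le w\le 1).
\end{equation}

Fix a vertex $y$, and let $C$ range over the clusters of the restriction of $\omega_t$ to $V\setminus\{y\}$. Set $W_C:=t\sum_{v\in C}P(y,v)$, so that $\sum_C W_C=t$. Given this restriction, $y$ is adjacent in $\omega_t$ to the various $C$ independently, with probabilities $1-e^{-W_C}$. We define
$$\sigma(t):=\EE\sum_C\varphi(W_C).$$
By transitivity, this number does not depend on $y$.

\begin{lem}\label{loss}
For all $t>0$ we have $\int_0^t(1-g(u))\,du\ge t-\sigma(t)$.
\end{lem}

\begin{proof}
Suppose that $y$ is adjacent to $C$ in $\omega_t$, and let $e$ be the edge from $y$ to $C$ with the smallest label. A simple cycle on which $e$ is largest would lie in $\omega_t$. It would therefore return to $y$ along a second edge from $C$, which is impossible. So $e$ survives. By \eqref{phi}, the expected number of such edges is
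$$\EE\sum_C(1-e^{-W_C})\ge\EE\sum_C\bigl(W_C-\varphi(W_C)\bigr)=t-\sigma(t),$$
and all of them have label at most $t$.
\end{proof}

\begin{lem}\label{gain}
For all $t>0$ and all vertices $x\ne y$,
$$(1+\sigma(t))\,T_t(x,y)\le t\,(T_tP)(x,y).$$
\end{lem}

\begin{proof}
The right side is the expectation of $\sum_v tP(v,y)\mathbf 1[x\leftrightarrow v]$. Condition on the restriction of $\omega_t$ to $V\setminus\{y\}$, and let $K$ be the cluster of $x$ in this restriction. The vertex $x$ is connected to a cluster $C\neq K$ precisely when $y$ is adjacent to both $K$ and $C$. So the conditional expectation is
$$W_K+(1-e^{-W_K})\sum_{C\ne K}W_C(1-e^{-W_C})\ \ge\ (1-e^{-W_K})\Bigl(1+\sum_C\varphi(W_C)\Bigr).$$
Here we used the first term in the definition of $\varphi$ for $K$, and the second for the other clusters.

Both factors on the right are bounded increasing functions of the configuration, the second because $\varphi$ is superadditive. Their expectations are $T_t(x,y)$ and $1+\sigma(t)$. By Harris' inequality \cite{Harris}, increasing functions of independent variables have non-negative covariance, and the lemma follows.
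\end{proof}

We apply this at the $\ell^2$-boundedness threshold of Hutchcroft \cite{Hut}. The divergence of $\|T_t\|$ in the next proof is his \cite[Corollary 2.5]{Hut}, an operator form of an argument of Aizenman--Newman \cite{AN}.

\begin{lem}\label{time}
If $\lambda<1$, then there is $t_*\in(0,\infty)$ with $\lambda t_*\ge1+\sigma(t_*)$.
\end{lem}

\begin{proof}
Let $t_*:=\sup\{t\mid \|T_t\|<\infty\}$. For all $n$ we have
$$(1-e^{-t/d})^n\le (T_tP^n)(o,o)\le\|T_t\|\lambda^n,$$
and so $t_*<\infty$.

The configuration $\omega_{t+\varepsilon}$ has the law of the union of $\omega_t$ and an independent copy of $\omega_\varepsilon$. Split a simple path in this union at its edges outside $\omega_t$. By the van den Berg--Kesten inequality \cite{BK}, the probability of several edge-disjoint connections is at most the product of their probabilities. Hence
$$T_{t+\varepsilon}\le\sum_{k\ge0}(\varepsilon T_tP)^kT_t ,$$
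and $T_{t+\varepsilon}$ is bounded whenever $\varepsilon\lambda\|T_t\|<1$. It follows that $t_*>0$ and that $\|T_t\|\to\infty$ as $t\uparrow t_*$.

Lemma \ref{gain} gives $T_t\le I+\frac{t}{1+\sigma(t)}T_tP$. Taking norms, we get for $t<t_*$
$$1\le\frac1{\|T_t\|}+\frac{\lambda t}{1+\sigma(t)} .$$
Almost surely no label equals $t_*$, and connections use finite paths. So $\sigma(t)\to\sigma(t_*)$ as $t\uparrow t_*$ by bounded convergence, and we may pass to the limit.
\end{proof}

These three lemmas suffice for the bound $1/\lambda$. For the exact bound we must also count the edges with label above $t_*$. Put $\eta:=\sum_yP(o,y)^2$.

\begin{lem}\label{tail}
If $\lambda\le1/2$, then $\int_2^\infty\bigl(g(t)-\theta(t)^2\bigr)_+\,dt\le\eta/2$.
\end{lem}

\begin{proof}
Fix $t\ge2$ and a neighbour $y$ of $o$. Write $q:=1-\theta(t)=e^{-t\theta(t)}$ and $w:=P(o,y)$, and note that $w\le\lambda\le\frac12$. Let $\omega'$ be $\omega_t$ without the edges between $o$ and $y$.

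Take two independent branching random walks started at $o$ and at $y$. A particle at $x$ has a Poisson number of children at $v$ with mean $tP(x,v)$, independently for all $v$. As an exception, the initial particle at $o$ has no children at $y$, and vice versa. Each process dies out with probability $q^{1-w}$.

We couple these processes with $\omega'$. Grow the balls of $\omega'$ around $o$ and $y$ alternately by one layer, beginning with $o$, and stop after the first step at which they intersect. Each vertex in the $k$-th layer will be represented by a particle at that vertex, belonging to generation $k$ of the corresponding process. To grow a layer, treat the vertices $x$ of the previous layer one at a time. Declare each undecided pair $\{x,v\}$ adjacent if and only if the representative of $x$ has a child at $v$. If $v$ is new to the ball, one such child becomes its representative.

A pair $\{x,v\}$ that was decided earlier cannot contribute a new vertex. Indeed, $v$ has then been treated already. If it was treated for the other ball and is adjacent to $x$, then the balls have met at an earlier step. Each pair is decided with the correct probability, independently of the past, and the pairs that are never reached are sampled independently. This defines the coupling.

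If $o$ and $y$ have distance $n<\infty$ in $\omega'$, then $n\ge2$ and the balls first meet at step $n$. In this case a particle of generation $\lceil n/2\rceil$ of the first process and a particle of generation $\lfloor n/2\rfloor$ of the second occupy the same vertex.

The expected number of particles of generation $k$ at $v$ in the first process is at most $t^kP^k(o,v)$. If we count them only on the event of extinction, it is at most $t^kP^k(o,v)q^{k+1-w}$. Indeed, by the Palm formula for Poisson processes, the remaining offspring of the $k+1$ particles on an ancestral line are independent and have their unconditioned laws. The same holds for the second process. Either both processes survive or one of them dies out, and so
$$\PP(o\leftrightarrow y\text{ in }\omega')\le(1-q^{1-w})^2+q^{1-w}B_y,$$
where
$$B_y:=\sum_{n\ge2}t^nP^n(o,y)\bigl(q^{\lceil n/2\rceil}+q^{\lfloor n/2\rfloor}\bigr).$$
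Now $1-T_t(o,y)=e^{-tw}\,\PP(o\not\leftrightarrow y\text{ in }\omega')$, and $e^{-tw}q^{-w}=e^{-twq}$ lies between $1-twq$ and $1$. Therefore
$$1-T_t(o,y)\ge 2q-2twq^2-q^{2-w}-qB_y .$$
By convexity, $q^{2-w}\le q^2+2w(q^{3/2}-q^2)$. We multiply by $w$, sum over $y$, and use $P^{n+1}(o,o)\le\lambda^{n-1}\eta\le2^{1-n}\eta$. With $r:=t^2q/4$, this gives $g(t)\le\theta(t)^2+\eta R(t)$, where
$$R(t):=2q^{3/2}+2(t-1)q^2+q\bigl(4+t(1+q)\bigr)\sum_{j\ge1}r^j .$$

It remains to integrate $R$. We have $q(2)<0.204$, because $e^{-2\cdot0.796}<0.204$. With $s=t\theta$, the quantity $\log(qe^t)=s/(e^s-1)$ decreases in $t$. Hence $q\le0.204\,e^{2-t}$ and $r\le0.204$ for $t\ge2$, and
$$R(t)\le2q^{3/2}+q^2\bigl(2(t-1)+1.26\,t^2+0.38\,t^3\bigr).$$
We conclude that
$$\int_2^\infty R(t)\,dt\le\frac43(0.204)^{3/2}+(0.204)^2\Bigl(\frac32+1.26\cdot\frac{13}4+0.38\cdot\frac{71}8\Bigr)<0.497,$$
which is less than $\frac12$.
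\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The smallest edge at $o$ always survives, which settles the case $\lambda=1$. Let $\lambda<1$, take $t_*$ from Lemma \ref{time}, and write $\sigma=\sigma(t_*)$. By \eqref{int} and Lemma \ref{loss},
$$\dF(G)\ge t_*-\sigma\ge\frac{1+\sigma}\lambda-\sigma\ge\frac1\lambda .$$

Now let $\lambda\le1/2$. Then $t_*\ge1/\lambda+2\sigma\ge2$. Lemmas \ref{loss} and \ref{tail}, together with \eqref{F}, give
$$\dF(G)\ge t_*-\sigma+\int_{t_*}^\infty(1-\theta(t)^2)\,dt-\frac\eta2=F(t_*)-\sigma-\frac\eta2 .$$
Superadditivity and \eqref{phi} show that $\sigma\ge\sum_y\varphi(2P(o,y))\ge2\eta>0$. Since $F'=\theta^2$ and $\theta(2)>0.796$, we get
$$F(t_*)-F(1/\lambda)\ge2\sigma\,\theta(2)^2>\frac54\sigma\ge\sigma+\frac\eta2 .$$
Hence $\dF(G)>F(1/\lambda)$.
\end{proof}

For Cayley graphs, and more generally for unimodular graphs, mass transport can take the place of Lemma \ref{tail}. This gives a good bound for all spectral radii.

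\begin{cor}\label{unimod}
If $G$ is unimodular, then $\dF(G)\ge F(1/\lambda)$ for $\lambda\le0.54$, and $\dF(G)\ge F(1/\lambda)-0.09$ for all $\lambda$.
\end{cor}

\begin{proof}
The free forest contains the wired one. The wired forest has expected degree $2$, and all its trees are one-ended if $\lambda<1$; see \cite[Theorem 1.1]{LPS} and the remarks following it. As $F(3/2)<2.08$, we may assume that $\lambda\le2/3$.

Orient each wired tree towards its end. Every finite cluster of $\omega_t$ contains a vertex whose outgoing edge leaves the cluster, and this edge has label above $t$. Let $K$ be the cluster of $o$. Counting outgoing and incoming edges by mass transport gives $\int_t^\infty(1-g)\ge2\,\EE(1/|K|)$.

The size of $K$ is stochastically dominated by the total progeny $Z$ of the Poisson branching process with mean $t$. With $q=1-\theta(t)$, the generating function of labelled trees gives
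$$2\,\EE(1/Z)=\frac2t\sum_{n\ge1}\frac{n^{n-2}}{n!}(te^{-t})^n=2q-tq^2=F(t)-t\qquad(t\ge1).$$
Lemmas \ref{loss} and \ref{time} now yield
$$\dF(G)\ge F(t_*)-(\lambda t_*-1)\ge F(1/\lambda)-\int_{1/\lambda}^\infty(\lambda-\theta(t)^2)_+\,dt .$$
The last integral is non-decreasing in $\lambda$. It vanishes at $\lambda=0.54$, because $\theta(t)^2=0.54$ at $t=1.806\ldots<1/0.54$. At $\lambda=2/3$ it equals $0.084\ldots$ by \eqref{F}.
\end{proof}

For a symmetric generating multi-set $S$ of a group $\Gamma$, let $S^{[k]}$ be the multi-set of all products of $k$ elements of $S$. Its random walk operator is $P^k$. If it generates $\Gamma$, then Theorem \ref{main} gives $\dF({\rm Cay}(\Gamma,S^{[k]}))\ge\lambda^{-k}$, which sharpens the estimate behind \cite[Corollary 2]{Thom}.

We know of no earlier improvement of \eqref{thom}. Its proof counts cycles by means of the spectral radius, as does the lower bound on $p_u$ of Benjamini--Schramm \cite{BS} that was used by Pak--Smirnova-Nagnibeda \cite{PSN}. The bound \eqref{thom} exceeds $2$ only for $\lambda<1/9$, whereas Theorem \ref{main} gives more than $2.32$ at $\lambda=1/2$.

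For unimodular graphs, $\dF(G)>2$ is equivalent to $p_c<p_u$ by \cite[Section 3]{LPS}. The recent preprint \cite{OAI} proves $p_c<p_u$ for all non-amenable quasi-transitive graphs. It thus gives $\dF(G)>2$ for all unimodular $G$ with $\lambda<1$, but its main theorem contains no bound in terms of $\lambda$. We do not use that result, and ours does not imply it.

\section{Minimal spanning forests of products}

Let $\Gamma$ be an infinite finitely generated group with identity $o$. Let $Q$ and $M$ be symmetric, translation invariant matrices indexed by $\Gamma$. Their entries are non-negative rationals, only finitely many in each row are non-zero, and $Q+M$ is stochastic and irreducible. Let $\alpha>0$ be the row sum of $M$. We assume that $Q=0$ or $M=\alpha I$. On $\Gamma\times\Z/n\Z$ we consider
$$P_n\bigl((x,i),(y,j)\bigr):=Q(x,y)\mathbf 1[i=j]+\frac1nM(x,y).$$
Clearing denominators, we see that $P_n$ is the random walk operator of the Cayley graph $G_n$ of a generating multi-set. It is unitarily equivalent to the direct sum of $Q+M$ and $n-1$ copies of $Q$. Hence $G_n$ has spectral radius $\|Q+M\|$ for every $n$.

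We need the finite-type case of the giant component theorem of Bollob\'as--Janson--Riordan \cite[Theorems 3.1, 6.1 and 9.10]{BJR}, which reads as follows. Suppose that there are $(\mu(C)+o(1))n$ vertices of type $C$, where $C$ ranges over a finite set and $\mu(C)>0$. Join vertices of types $C,C'$ independently with probability $1-e^{-\kappa(C,C')/n}$, where $\kappa\ge0$ is symmetric and irreducible. Suppose that the matrix $(\kappa(C,C')\mu(C'))$ has an eigenvalue larger than $1$. Then the largest solution of
$$\rho(C)=1-\exp\Bigl(-\sum_{C'}\kappa(C,C')\mu(C')\rho(C')\Bigr)$$
is strictly positive, and the proportion of the vertices of type $C$ that lie in the largest component tends to $\rho(C)$ in probability.

For $t>0$, let $\xi_t$ be the percolation on $\Gamma$ that joins distinct $x,y$ independently with probability $1-e^{-tQ(x,y)}$. Let $K_x$ be the cluster of $x$ in $\xi_t$, and put $U_t(x,y):=\PP(y\in K_x)$. The norm $\|MU_t\|$ is allowed to be infinite.

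\begin{lem}\label{limit}
If $t\|MU_t\|>1$, then the equation $f=1-\EE\, e^{-t\alpha f|K_o|}$ has a unique positive solution $f=f(t)$. Put $f(t):=0$ for all other $t$. Mark the elements of $\Gamma$ with probability $1-e^{-t\alpha f}$, independently of each other and of $\xi_t$, and set
$$\bar g(t):=\alpha f^2+\sum_yQ(o,y)\,\PP(K_o=K_y,\text{ or both contain a mark}).$$
Then
$$\limsup_{n\to\infty}\dF(G_n)\le\int_0^\infty(1-\bar g(t))\,dt .$$
\end{lem}

\begin{proof}
Uniqueness of $f$ follows from strict concavity. Let $g_n$ be the function $g$ of $G_n$. We claim that $\liminf_n g_n(t)\ge\bar g(t)$. The percolation $\omega_t$ on $G_n$ is the union of $n$ independent copies of $\xi_t$ and of independent edges coming from $M/n$. This proves the claim when $t\|MU_t\|\le1$, so assume that $t\|MU_t\|>1$.

Let $\Lambda\subset\Gamma$ be a finite connected set containing $o$ and its neighbours. A superscript $\Lambda$ will indicate restriction to $\Lambda$. Reveal the $n$ copies of $\xi_t^\Lambda$, and regard each cluster $C\times\{i\}$ as a vertex of type $C$. By the law of large numbers we are in the situation above, with
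$$\mu(C)=\PP(C\text{ is a cluster of }\xi_t^\Lambda),\qquad\kappa(C,C')=t\sum_{x\in C,\,y\in C'}M(x,y).$$
If $Q=0$, then $\kappa$ is irreducible because $\Lambda$ is connected. If $M=\alpha I$, then it is irreducible because $\Lambda$ itself is a type.

We have $\sum_{C\ni x,y}\mu(C)=\PP(y\in K_x^\Lambda)=:U_t^\Lambda(x,y)$. So $(\kappa(C,C')\mu(C'))$ has the same non-zero eigenvalues as the symmetric matrix $tM^\Lambda U_t^\Lambda$. By monotone convergence, the largest of them exceeds $1$ once $\Lambda$ is large.

Put $f_\Lambda(x):=\EE\rho(K_x^\Lambda)$ on $\Lambda$, and $f_\Lambda:=0$ elsewhere. Then
$$\rho(C)=1-\exp\Bigl(-t\sum_{v\in C}(Mf_\Lambda)(v)\Bigr),$$
and $f_\Lambda$ is the largest solution supported on $\Lambda$ of
$$f_\Lambda(x)=1-\EE\exp\Bigl(-t\sum_{v\in K_x^\Lambda}(Mf_\Lambda)(v)\Bigr)\qquad(x\in\Lambda).$$
The right side is monotone in the function and in $\Lambda$, so $f_\Lambda$ increases with $\Lambda$. The supremum over all $\Lambda$ is translation invariant, and hence a positive constant. By monotone convergence this constant solves the equation for $f$, and $\rho(K_x^\Lambda)\uparrow1-e^{-t\alpha f|K_x|}$.

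Vertices of the same type are exchangeable. Therefore two given distinct clusters of types $C,C'$ both lie in the largest component with probability tending to $\rho(C)\rho(C')$. It follows that
\begin{align*}
\liminf_n g_n(t)\ge{}&\sum_yM(o,y)f_\Lambda(o)f_\Lambda(y)\\
&+\sum_yQ(o,y)\,\EE\max\bigl\{\mathbf 1[K_o^\Lambda=K_y^\Lambda],\ \rho(K_o^\Lambda)\rho(K_y^\Lambda)\bigr\}.
\end{align*}
Letting $\Lambda\uparrow\Gamma$ proves the claim.

The same argument gives $t_1,c>0$ such that, for all large $n$, any two neighbours in $G_n$ are connected in $\omega_{t_1}$ with probability at least $c$. Since $\omega_{kt_1}$ has the law of a union of $k$ independent copies of $\omega_{t_1}$, we get $1-g_n(t)\le(1-c)^{\lfloor t/t_1\rfloor}$. The lemma now follows from \eqref{int} and the reverse Fatou lemma.
\end{proof}

We will use Kesten's result \cite{Kesten} that the adjacency operator $A$ of the $D$-regular tree has norm $2\sqrt{D-1}$. We take $D$ even, so that the tree is a Cayley graph of a free group.

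\begin{thm}\label{sharp}
For all $\lambda\in(0,1)$ and $\varepsilon>0$ there is a Cayley graph $G$, without loops or multiple edges, with spectral radius in $[\lambda-\varepsilon,\lambda]$ and $\dF(G)\le F(1/\lambda)+\varepsilon$. Consequently, for $0<\lambda\le1/2$,
$$\inf\bigl\{\dF(G)\mid G\text{ is vertex-transitive with spectral radius}\le\lambda\bigr\}=F(1/\lambda).$$
\end{thm}

\begin{proof}
Let $Q=0$, and let $M$ be the random walk operator of a simple Cayley graph ${\rm Cay}(\Gamma,S)$ with spectral radius $\lambda'$. We can take $G_n={\rm Cay}(\Gamma\times\Z/n\Z,\,S\times\Z/n\Z)$, which is simple. Here $\alpha=1$ and $U_t=I$. Thus $\bar g(t)=\theta(t)^2$ for $t>1/\lambda'$, and $\bar g(t)=0$ otherwise. Lemma \ref{limit} and \eqref{F} give $\limsup_n\dF(G_n)\le F(1/\lambda')$.

The Cartesian product of the $D$-regular tree and the complete graph on $m+1$ vertices is a simple Cayley graph with $\lambda'=(2\sqrt{D-1}+m)/(D+m)$. These numbers are dense in $(0,1)$, which gives the first assertion. The second follows from it and Theorem \ref{main}.
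\end{proof}

In particular, there is no general inequality $\dF(G)\ge1/\lambda+c$ with a constant $c>0$. It is natural to expect that $\dF(G)\ge F(1/\lambda)$ for all $\lambda$, since $F(1)=2$ is the correct value for amenable groups. This is false.

\begin{thm}\label{fail}
Let $\lambda\in(0,1)$ satisfy $1/\lambda+\theta(1/\lambda)<3/2$, as is the case for $0.84\le\lambda<1$. Then there is a Cayley graph $G$ of a finite generating multi-set with spectral radius at most $\lambda$ and $\dF(G)<F(1/\lambda)$.
\end{thm}

\begin{proof}
Put $z:=1/\lambda$. Let $\Gamma$ be free of rank $D/2$, and take $Q=wA$ and $M=\alpha I$ with $\alpha=1-Dw$. We choose $w$ rational with
$$\lambda-D^{-2}\le\|Q+M\|=\alpha+2w\sqrt{D-1}\le\lambda .$$
As $D\to\infty$, we have $w\sim(1-\lambda)/D$ and $\alpha\to\lambda$. So $\varepsilon:=z^2Dw^2$ is of exact order $1/D$. We write $\approx$ for equality up to $o(1/D)$. By Lemma \ref{limit}, it is enough to prove
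\begin{equation}\label{exp}
L:=\int_0^\infty(1-\bar g(t))\,dt\approx F(z)+\varepsilon\,\theta(z)^2\Bigl(z+\theta(z)-\frac32\Bigr).
\end{equation}

Let $p=p(t):=1-e^{-tw}$. Then $U_t(x,y)=p^{{\rm dist}(x,y)}$, and a direct computation gives $(I-pA+(D-1)p^2I)U_t=(1-p^2)I$. Hence
$$\|U_t\|=\frac{1-p^2}{(1-p\sqrt{D-1})^2}\qquad\text{if }p\sqrt{D-1}<1 .$$
For large $D$ there is thus a unique $t_0\le1/\alpha$ with $t_0\alpha\|U_{t_0}\|=1$, and $f(t)>0$ exactly for $t>t_0$. Inserting $p(t_0)=t_0w+O(D^{-2})$, we find $\lambda t_0=1+Dt_0^2w^2+O(D^{-3/2})$. Therefore
\begin{equation}\label{t0}
t_0\approx z(1+\varepsilon).
\end{equation}

For $t>t_0$, let $h$ be the probability that the cluster of $o$ contains a mark after one specified edge at $o$ is deleted. Since $f$ is the probability that $K_o$ contains a mark, the tree structure gives
\begin{equation}\label{fh}
1-f=e^{-t\alpha f}(1-ph)^D=(1-h)(1-ph).
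\end{equation}
With $h:=0$ for $t<t_0$, and primes denoting derivatives in $t$, we have on both sides of $t_0$
$$1-\bar g=\alpha(1-f^2)+Dp'(1-h^2).$$
For $t>t_0$, \eqref{fh} says that $f=h+ph(1-h)$ and that $h$ is a positive fixed point of
$$\Psi_t(x):=1-e^{-t\alpha(x+px(1-x))}(1-px)^{D-1}.$$
On $[0,1]$, the function $1-\Psi_t$ is a product of two positive, decreasing, strictly convex functions. So $\Psi_t$ is strictly concave, and $\Psi_t(0)=0$. Its positive fixed point is therefore unique, increasing in $t$, and smooth in $t$ by the implicit function theorem.

As $D\to\infty$, the function $\Psi_{t_0}$ tends to $1-e^{-zx}$, and $z>1$. So for large $D$ the positive solution of \eqref{fh} extends continuously to $t=t_0$. From now on $f$ and $h$ at $t_0$ denote these values. Both tend to $\theta(z)$ as $D\to\infty$.

Logarithmic differentiation of the first equation in \eqref{fh}, combined with the second, yields
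$$f'=\alpha(1-f)(f+tf')+D(1-h)(p'h+ph').$$
It follows that $H:=2(1-f)-t\alpha(1-f)^2-Dp(1-h)^2$ satisfies $H'=-(1-\bar g)$ for $t>t_0$. Also $H\to0$ as $t\to\infty$, because $1-f$ and $1-h$ are at most $e^{-t\alpha f}$. Evaluating all quantities at $t_0$, we obtain
$$L=t_0\alpha+Dp+H=2(1-f)+t_0\alpha f(2-f)+Dp\,h(2-h).$$

At $t_0$ we have
$$Dp^2\approx\varepsilon,\qquad t_0\alpha+Dp\approx t_0-\frac\varepsilon2,\qquad h=f-pf(1-f)+O(D^{-2}).$$
Let $\tau:=-\log(1-f)/f$, so that $\theta(\tau)=f$. Taking logarithms in \eqref{fh} gives $\tau f\approx t_0\alpha f+Dph+\frac12\varepsilon f^2$, and hence
\begin{equation}\label{tau}
\tau\approx t_0-\frac32\,\varepsilon(1-f).
\end{equation}
By \eqref{F}, $F(\tau)=2(1-f)+\tau f(2-f)$. Therefore
$$L\approx2(1-f)+\Bigl(t_0-\frac\varepsilon2\Bigr)f(2-f)-2\varepsilon f(1-f)^2\approx F(\tau)-\frac12\,\varepsilon f^3 .$$
Now \eqref{exp} follows from \eqref{t0}, \eqref{tau}, $F'=\theta^2$ and $f\to\theta(z)$.

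Finally, $z+\theta(z)$ is increasing. For $z=1/0.84=25/21$ we have $\theta(z)<13/42=3/2-z$, since $\frac{25}{21}\cdot\frac{13}{42}<0.369<\log\frac{42}{29}$.
\end{proof}

\begin{rem}
We have not determined the exact infimum for $1/2<\lambda<1$. Among Cayley graphs, Corollary \ref{unimod} and Theorems \ref{sharp} and \ref{fail} show that it always lies between $F(1/\lambda)-0.09$ and $F(1/\lambda)$. It equals $F(1/\lambda)$ for $\lambda\le0.54$ and is strictly smaller for $0.84\le\lambda<1$. We do not know where the change occurs. The graphs in Theorem \ref{fail} have multiple edges, and we do not know whether they can be replaced by simple graphs.
\end{rem}

\end{document}
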